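\documentclass[twoside,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\re}{{\mathsf{Re}}\,}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\ic}{{\mathrm i}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[Kac's Law for Random Polynomials Spanned by OPUC]{Kac's Law for Real Random Polynomials \\ Spanned by OPUC}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let \( P_n \) be a linear combination, with independent standard Gaussian coefficients, of the first \( n \) orthonormal polynomials of a conjugate-symmetric measure \( \mu \) on the unit circle. Yattselev and Yeager proved that \( P_n \) has \( (2/\pi+o(1))\log n \) real zeros on average if the recurrence coefficients satisfy \( \alpha_k=O(k^{-p}) \) with \( p>3/2 \). We show that \( \alpha_k=o(k^{-1}\log k) \) suffices and that this rate is optimal. For each \( p\in(0,1) \) we find the smallest and the largest possible growth of the expected count. We also derive the same asymptotics from purely local assumptions on \( \mu \) at \( \pm1 \), such as a continuous positive density, and show that the doubling property is not sufficient. Finally, we give a necessary and sufficient condition for the asymptotics in a class that contains all doubling measures.
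\end{abstract}

\subjclass[2020]{Primary: 30C15; Secondary: 42C05, 60G15}

\maketitle

\section{Introduction and Main Results}

A classical theorem of Kac \cite{Kac43} states that a polynomial with \( n \) independent standard real Gaussian coefficients has \( (2/\pi+o(1))\log n \) real zeros on average. Wilkins \cite{Wilk88} refined this to a complete asymptotic expansion. The monomials are orthonormal with respect to normalized arclength on the unit circle \( \T \), and one may ask which other measures on \( \T \) give the same answer.

Throughout, \( \mu \) is a Borel probability measure on \( \T \) that has infinite support and is invariant under conjugation. Its orthonormal polynomials \( \varphi_k \) have real coefficients. With \( \varphi_k^*(z):=z^k\varphi_k(1/z) \), they satisfy
\begin{equation}
\label{rec}
\sqrt{1-\alpha_k^2}\,\varphi_{k+1}=z\varphi_k-\alpha_k\varphi_k^*, \qquad \sqrt{1-\alpha_k^2}\,\varphi_{k+1}^*=\varphi_k^*-\alpha_kz\varphi_k,
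\end{equation}
and \( \mu\mapsto\{\alpha_k\} \) is a bijection onto the sequences in \( (-1,1) \), see \cite[Chapter~1]{Simon1}. For \( n\geq2 \) let
\[
P_n(z):=\sum_{k=0}^{n-1}\eta_k\varphi_k(z), \qquad K_n(z,w):=\sum_{k=0}^{n-1}\varphi_k(z)\overline{\varphi_k(w)},
\]
where the \( \eta_k \) are independent standard real Gaussians, and let \( N_n(\Omega) \) be the number of zeros of \( P_n \) in \( \Omega \). We say that \emph{Kac's law} holds for \( \mu \) if
\[
\E N_n(\R)=\frac{2+o(1)}\pi\log n \quad \text{as} \quad n\to\infty.
\]

Starting from the formula of Edelman and Kostlan \cite{EdKos95}, Yattselev and Yeager \cite[Theorem~1.1]{YY} showed that the intensity of the real zeros is
\begin{equation}
\label{intensity}
\rho_n(x)=\frac1\pi\frac{\sqrt{1-h_n^2(x)}}{|1-x^2|}, \qquad h_n(x):=\frac{(1-x^2)b_n^\prime(x)}{1-b_n^2(x)}, \qquad b_n:=\frac{\varphi_n}{\varphi_n^*}.
\end{equation}
They then proved \cite[Theorem~1.4]{YY} that \( \E N_n(\R)\leq(2/\pi)\log n+O(1) \) if \( \mu \) is doubling near \( \pm1 \), and that Kac's law holds if \( \alpha_k=O(k^{-p}) \) for some \( p>3/2 \). They also allowed a point mass at \( 1 \) to be added to such a measure. Aljubran and Yattselev obtained complete expansions for positive analytic weights \cite{AY1} and for constant \( \alpha_k\neq0 \) \cite{AY2}. In the second case the leading term is \( (1/\pi)\log n \), and they suggested that slow decay of \( \alpha_k \) might also change the constant. To our knowledge, the exponent \( 3/2 \) has not been lowered since. Our first two results locate the threshold.

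\begin{theorem}
\label{thm:coeff}
There is an absolute constant \( C \) such that, for every \( \mu \) and \( n\geq2 \),
\begin{equation}
\label{bounds}
\frac2\pi\log\frac1{\delta_n}-C\leq\E N_n(\R)\leq\frac2\pi\log n+C\sqrt{1+S_n},
\end{equation}
where
\[
\delta_n:=\frac1n+\max_{\lfloor n/2\rfloor\leq k<n}|\alpha_k|, \qquad S_n:=\sum_{k=0}^{n-1}\artanh|\alpha_k|.
\]
In particular, Kac's law holds whenever \( \alpha_k=o(k^{-1}\log k) \).
\end{theorem}

Suppose that \( \alpha_k=O(k^{-p}) \). If \( p>1 \), then \eqref{bounds} gives \( \E N_n(\R)=(2/\pi)\log n+O(1) \). If \( p=1 \), Kac's law still holds. If \( 0<p<1 \), then
\[
(2p/\pi)\log n-O(1)\leq\E N_n(\R)\leq O\big(n^{(1-p)/2}\big).
\]
The rate in Theorem~\ref{thm:coeff} and both of the last bounds are sharp.

\begin{theorem}
\label{thm:sharp}
Let \( c>0 \) and \( p\in(0,1) \). There are recurrence coefficients with each of the following properties, the bounds on \( \alpha_k \) being valid for all \( k\geq2 \):
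\begin{itemize}
\item[(i)] \( |\alpha_k|\leq ck^{-1}\log k \) and \( \limsup_n\E N_n(\R)/\log n>2/\pi \);
\item[(ii)] \( |\alpha_k|\leq k^{-p} \) and \( \limsup_n n^{(p-1)/2}\,\E N_n(\R)>0 \);
\item[(iii)] \( |\alpha_k|\leq k^{-p} \) and \( \liminf_n\E N_n(\R)/\log n=2p/\pi \).
\end{itemize}
\end{theorem}

The sequence in (i) is square summable. Hence Kac's law can fail in the Szeg\H{o} class, and therefore in the Nevai class.

Decay of \( \alpha_k \) is a restriction on \( \mu \) over the whole circle, whereas the real zeros gather at \( \pm1 \). The next result shows that no global hypothesis is needed.

\begin{theorem}
\label{thm:local}
Let \( \varsigma\in\{1,-1\} \). Assume that for some \( \theta_0,s>0 \) the restriction of \( \mu \) to \( \{\varsigma e^{\ic\theta}:0<|\theta|<\theta_0\} \) is \( w(\theta)\dd\theta/2\pi \), that \( w(\theta)\geq|\theta|^s \), and that
\begin{equation}
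\label{flat}
\lim_{\theta\to0}\ \sup_{|\theta^\prime-\theta|\leq|\theta|^{1+\kappa}}\left|\log\frac{w(\theta^\prime)}{w(\theta)}\right|=0
\end{equation}
for every \( \kappa>0 \). Then \( P_n \) has on average \( (1/\pi+o(1))\log n \) zeros on the half-line \( \varsigma(0,\infty) \). If the assumptions hold at both \( 1 \) and \( -1 \), then Kac's law holds.
\end{theorem}

The theorem applies if \( w \) has a finite positive limit at \( 0 \). More generally, it applies if \( w \) is regularly varying there, as generalized Jacobi weights are. A point mass at \( \varsigma \) is allowed, and away from \( \varsigma \) the measure is arbitrary. By Baxter's theorem \cite[Theorem~5.2.1]{Simon1}, this covers all cases of Kac's law obtained in \cite{YY}. Condition \eqref{flat} can be neither replaced by the doubling property nor required for a single \( \kappa \) only.

\begin{proposition}
\label{prop:doubling}
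Given \( \kappa>0 \) and \( \varepsilon\in(0,1/10] \), there is a measure \( \dd\mu=w(\theta)\dd\theta/2\pi \) such that \( |w-1|\leq\varepsilon \), \( w \) is continuous except at \( \theta=0 \), \eqref{flat} holds for this \( \kappa \), and \( \liminf_n\E N_n(\R)/\log n<2/\pi \).
\end{proposition}

To characterize Kac's law, we first set aside the zeros closest to \( \pm1 \). Put
\[
\mathcal I_n:=\left\{x\in\R:1-\frac1n<|x|<\frac n{n-1}\right\}, \qquad \Lambda_n^\pm:=\log\max_{|z\mp1|\leq1/n}\frac{K_n(z,z)}{K_n(\pm1,\pm1)},
\]
and \( \Lambda_n:=\max\{\Lambda_n^+,\Lambda_n^-\} \).

\begin{proposition}
\label{prop:inner}
For every \( \mu \) and \( n\geq2 \),
\[
\E N_n(\R\setminus\mathcal I_n)\leq\frac2\pi\log(2n) \quad \text{and} \quad \E N_n(\mathcal I_n)\leq8\sqrt{1+\Lambda_n}.
\]
\end{proposition}

If \( \mu \) is doubling near \( \pm1 \), then \( \Lambda_n=O(1) \) by the estimates of Christoffel functions in \cite[Sections~3.1--3.2]{YY}, and we recover the upper bound proved there.

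For \( 0\leq m\leq n \) define
\[
A_n^\pm(m):=\int_{n-m}^n\varphi_{\lfloor t\rfloor}(\pm1)^{-2}\dd t, \qquad B_n^\pm(m):=\int_{n-m}^n\varphi_{\lfloor t\rfloor}(\pm1)^2\dd t.
\]
These functions are explicit in the recurrence coefficients, because
\[
\varphi_k(\pm1)^2=\prod_{j=0}^{k-1}\frac{1-(\pm1)^{j+1}\alpha_j}{1+(\pm1)^{j+1}\alpha_j}.
\]
The product \( A_n^\pm(m)B_n^\pm(m) \) is continuous, increases from \( 0 \), and is at least \( m^2 \). For \( t\leq\log n \) let \( R_n^\pm(t) \) be the value of \( \log(A_n^\pm/B_n^\pm) \) at the point where this product equals \( e^{2t} \). Let \( \omega_n^\pm(t) \) be the oscillation of \( R_n^\pm \) on \( [t-1,t] \).

\begin{theorem}
\label{thm:criterion}
For every \( \mu \), one has \( \E N_n(\R\setminus\mathcal I_n)=(2/\pi+o(1))\log n \) if and only if
\begin{equation}
\label{criterion}
\int_0^{\log n}\big(\omega_n^+(t)+\omega_n^-(t)\big)\dd t=o(\log n).
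\end{equation}
Consequently, if \( \Lambda_n=o(\log^2n) \), then Kac's law is equivalent to \eqref{criterion}.
\end{theorem}

The hypothesis \( \Lambda_n=o(\log^2n) \) holds if \( \mu \) is doubling near \( \pm1 \). The proofs below show that it also holds if \( S_n=o(\log^2n) \), or if \( \mu \) dominates a weight \( |\theta|^s \) near both points. Without it, \( \mathcal I_n \) may contain many zeros, as in Theorem~\ref{thm:sharp}(i), and Theorem~\ref{thm:criterion} describes only the remaining ones.

Several of our tools are borrowed. Jensen's formula is a standard way to discard zeros near \( \pm1 \), see \cite{IbMas71}. Estimate \eqref{weyl} is a form of a classical bound for Krein strings, see \cite{Kas75}. The comparison of measures in Section~\ref{s:local} is in the spirit of Lubinsky \cite{Lub09}. Lemma~\ref{lem:cont} is a quantitative relative of the reflectionless property studied by Breimesser and Pearson \cite{BP00} and Remling \cite{Rem11}; for the continuation of Weyl functions across the spectrum see also \cite{RZ25}. The rescaling argument in Section~\ref{s:criterion} follows Kasahara \cite{Kas75} and Eichinger, Luki\'c, and Simanek \cite{ELS}.

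\section{Proof of Theorem~\ref{thm:coeff} and Proposition~\ref{prop:inner}}

We write \( X\lesssim Y \) if \( X\leq CY \) with \( C \) independent of \( n \) and of the running variables, and \( X\asymp Y \) if \( X\lesssim Y\lesssim X \). The space of polynomials of degree less than \( n \) is denoted by \( \mathcal P_n \).

Since \( b_n(1/x)=1/b_n(x) \), the measure \( \rho_n(x)\dd x \) is invariant under \( x\mapsto1/x \). Reflecting \( \mu \) through the origin interchanges the two half-lines and replaces \( \alpha_k \) by \( (-1)^{k+1}\alpha_k \). It is therefore enough to count zeros in \( [0,1) \). There we put
\[
x=\tanh\tau, \qquad b_n(x)=\tanh\beta.
\]
Then \( h_n=\dd\beta/\dd\tau \), \( |h_n|\leq1 \) by the Schwarz--Pick lemma, and
\begin{equation}
\label{length}
\E N_n([x,y])=\frac1\pi\int_{\artanh x}^{\artanh y}\sqrt{1-h_n^2}\,\dd\tau.
\end{equation}
In particular,
\begin{equation}
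\label{trivial}
\E N_n([0,1-\delta])\leq\frac1{2\pi}\log\frac2\delta, \qquad 0<\delta\leq1.
\end{equation}
We shall also use the Christoffel--Darboux formula \cite[Theorem~2.2.7]{Simon1},
\begin{equation}
\label{CD}
K_n(z,w)=\varphi_n^*(z)\overline{\varphi_n^*(w)}\,\frac{1-b_n(z)\overline{b_n(w)}}{1-z\overline w}.
\end{equation}

\subsection{Upper Estimate}

The first claim of Proposition~\ref{prop:inner} follows from \eqref{trivial}. For the second, let \( T>0 \). Jensen's formula gives
\[
T\,N_n\big(\{|z-1|\leq e^{-T}/n\}\big)\leq\frac1{2\pi}\int_{-\pi}^\pi\log\big|P_n(1+e^{\ic t}/n)\big|\dd t-\log|P_n(1)|.
\]
By concavity, \( \E\log|P_n(z)|\leq\frac12\log K_n(z,z) \). Moreover, \( \E\log|P_n(1)|=\frac12\log K_n(1,1)+\E\log|\eta_0| \), and \( \E\log|\eta_0|>-1 \). The disk thus contains on average at most \( (1+\Lambda_n^+/2)/T \) zeros. By \eqref{intensity}, the interval \( [1-1/n,1-e^{-T}/n] \) contributes at most \( T/\pi \). The choice \( T=\sqrt{1+\Lambda_n^+} \) yields
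\begin{equation}
\label{inner}
\E N_n([1-1/n,1))\leq2\sqrt{1+\Lambda_n^+},
\end{equation}
which proves Proposition~\ref{prop:inner}.

On \( \T \) we have \( |\varphi_k^*|=|\varphi_k| \), so \eqref{rec} gives \( \big|\log|\varphi_{k+1}/\varphi_k|\big|\leq\artanh|\alpha_k| \). Hence \( e^{-S_n}\leq|\varphi_k|\leq e^{S_n} \) on \( \T \) for \( k<n \). By the maximum principle, \( |\varphi_k(z)|\leq e^{1+S_n} \) for \( |z|\leq1+1/n \). Therefore
\begin{equation}
\label{LS}
\Lambda_n\leq2+4S_n,
\end{equation}
and the upper bound in \eqref{bounds} follows.

\subsection{Lower Estimate}

By \eqref{rec},
\begin{equation}
\label{schur}
b_{k+1}(z)=\frac{zb_k(z)-\alpha_k}{1-\alpha_kzb_k(z)}, \qquad b_0\equiv1.
\end{equation}
This implies \( |b_{k+1}(z)-zb_k(z)|\leq4|\alpha_k| \) in the unit disk \( \D \). Indeed, the difference equals \( -\alpha_k(1-y^2)/(1-\alpha_ky) \) with \( y=zb_k(z)\in\D \), which settles the case \( |\alpha_k|\leq1/2 \), and its modulus never exceeds \( 2 \). Iterating from \( k=\lfloor n/2\rfloor \), we get
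\[
|b_n(z)|\leq|z|^{n/2}+\frac{4(\delta_n-1/n)}{1-|z|}\leq\frac{4\delta_n}{1-|z|}.
\]
Cauchy's estimate on the disk \( |z-x|\leq(1-x)/2 \) gives \( |b_n^\prime(x)|\leq16\delta_n(1-x)^{-2} \). If \( 1-x\geq16\delta_n \), then also \( |b_n(x)|\leq1/4 \), so that
\[
|h_n(x)|\leq35\delta_n/(1-x).
\]
For the remaining \( x\in[0,1) \) this bound follows from \( |h_n|\leq1 \). Since \( \sqrt{1-h_n^2}\geq1-|h_n| \), integration yields
\begin{equation}
\label{lower}
\E N_n([0,1-\delta])\geq\frac1{2\pi}\log\frac1\delta-\frac{35}\pi, \qquad \delta_n\leq\delta\leq1.
\end{equation}
This proves the lower bound in \eqref{bounds}, which is trivial when \( \delta_n>1 \).

Finally, if \( \alpha_k=o(k^{-1}\log k) \), then \( S_n=o(\log^2n) \) and \( \delta_n\lesssim n^{-1}\log n \). Kac's law follows.

\section{Proof of Theorem~\ref{thm:sharp}}

\subsection{An Auxiliary Estimate}
\label{ss:riccati}

Fix \( n \), write \( A:=A_n^+ \) and \( B:=B_n^+ \), and put \( H_k:=\varphi_k(1)^{-2} \). Then
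\[
\log(H_{k+1}/H_k)=2\artanh\alpha_k.
\]
For \( \re\lambda>0 \) set
\[
W_n(\lambda):=H_n\frac{1+b_n(e^{-2\lambda})}{1-b_n(e^{-2\lambda})}, \qquad Y(n-k-t):=H_k\frac{1+e^{-2\lambda t}b_k(e^{-2\lambda})}{1-e^{-2\lambda t}b_k(e^{-2\lambda})},
\]
where \( 0\leq k<n \) and \( 0\leq t\leq1 \). By \eqref{schur},
\[
H_{k+1}\frac{1+b_{k+1}(z)}{1-b_{k+1}(z)}=H_k\frac{1+zb_k(z)}{1-zb_k(z)}.
\]
Thus \( Y \) is well defined and continuous on \( [0,n) \), where it has positive real part. Differentiation gives
\begin{equation}
\label{riccati}
Y^\prime=-\lambda\big(A^\prime-B^\prime Y^2\big), \qquad Y(0)=W_n(\lambda), \qquad Y(n)=\infty.
\end{equation}

Let \( \lambda>0 \) and \( 0<m<n \). We claim that
\[
W_n(\lambda)\leq\lambda A(m)+\frac1{\lambda B(m)}.
\]
Put \( Z(t):=Y(t)-\lambda(A(m)-A(t)) \) on \( [0,m] \), so that \( Z^\prime=\lambda B^\prime Y^2 \). If \( Z(0)\leq0 \), the claim is clear. Otherwise \( 0<Z\leq Y \), whence \( -(1/Z)^\prime\geq\lambda B^\prime \) and \( 1/Z(0)\geq\lambda B(m) \), as claimed.

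The function \( 1/Y \) solves the same equation with \( A \) and \( B \) interchanged, so an analogous bound holds for \( 1/W_n \). Both bounds extend to \( m=n \) by continuity. With \( \lambda_m:=(A(m)B(m))^{-1/2}\leq1/m \) we obtain
\begin{equation}
\label{weyl}
\frac12\leq W_n(\lambda_m)\sqrt{\frac{B(m)}{A(m)}}\leq2, \qquad 0<m\leq n.
\end{equation}

Let \( x_m:=e^{-2\lambda_m} \) and \( m\geq1 \). At this point \( 2\tau=-\log\tanh\lambda_m=-\log\lambda_m+O(1) \) and \( 2\beta=\log(W_n(\lambda_m)/H_n) \). Hence \eqref{weyl} gives, with absolute constants,
\begin{equation}
\label{cone}
2(\tau+\beta)=\log\frac{A(m)}{H_n}+O(1), \qquad 2(\tau-\beta)=\log\big(H_nB(m)\big)+O(1).
\end{equation}

Now let \( 1\leq m<m^\prime\leq n \), and let \( \Delta \) denote increments from \( x_m \) to \( x_{m^\prime} \). By \eqref{CD}, the correlation of \( P_n(x_m) \) and \( P_n(x_{m^\prime}) \) equals \( \cosh\Delta\beta/\cosh\Delta\tau \), which is at most \( 2e^{|\Delta\beta|-\Delta\tau} \). Two centered jointly Gaussian variables with correlation at most \( 1/2 \) have opposite signs with probability at least \( 1/3 \). By \eqref{cone}, there is therefore an absolute constant \( C_0 \) such that
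\begin{equation}
\label{gain}
\min\left\{\frac{A(m^\prime)}{A(m)},\frac{B(m^\prime)}{B(m)}\right\}\geq C_0 \quad \Longrightarrow \quad \E N_n([x_m,x_{m^\prime}])\geq\frac13.
\end{equation}
In the other direction, \eqref{length} and the Cauchy--Schwarz inequality give
\begin{equation}
\label{loss}
\pi\,\E N_n([x_m,x_{m^\prime}])\leq\sqrt{\Delta(\tau+\beta)\,\Delta(\tau-\beta)}.
\end{equation}

In each construction below we prescribe \( \alpha_k \) on a block of indices that ends at \( n-1 \). We do this along a sequence of values of \( n \) growing so fast that the blocks are disjoint, and we set all other coefficients to zero.

\subsection{Proof of (i) and (ii)}

Fix an integer \( M\geq2 \) with \( e^{M-1}\geq16C_0 \). Let \( D_1,\dots,D_J \) be positive integers with \( D_{j+1}\leq D_j\leq2D_{j+1} \). Put
\[
m_0:=0, \qquad m_j:=m_{j-1}+M(2j-1)D_j,
\]
and suppose that \( m_J\leq n \). On the \( j \)-th \emph{leg} \( n-m_j\leq k<n-m_{j-1} \), define \( \alpha_k \) by
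\[
\log(H_k/H_{k+1})=(-1)^j/D_j.
\]
Then \( |\alpha_k|\leq1/(2D_j) \) on this leg, and \( \log(H_{n-m_j}/H_n)=(-1)^jMj \).

Summing a geometric progression, we see that the \( j \)-th leg contributes at most \( 2D_je^{Mj} \) to each of \( A/H_n \) and \( H_nB \). It contributes at least \( D_je^{Mj-1} \) to the first if \( j \) is even, and to the second if \( j \) is odd. For \( j\geq2 \), both \( A(m_j)/H_n \) and \( H_nB(m_j) \) therefore lie in
\[
\big[D_je^{M(j-1)-1},\,4D_je^{Mj}\big].
\]
Both quantities thus grow by a factor of at least \( e^{M-1}/16\geq C_0 \) between \( m_j \) and \( m_{j+2} \). Applying \eqref{gain} for \( j=2,4,\dots \) and using \( 1-x_m\leq2/m \), we obtain
\begin{equation}
\label{zigzag}
\E N_n([1-2/m_2,1))\geq J/6-1.
\end{equation}

For (ii), take \( D_j=D:=\lceil n^p\rceil \) and \( J:=\lfloor\sqrt{n/(2MD)}\rfloor \). Then \( m_J=MJ^2D\leq n/2 \), \( |\alpha_k|\leq k^{-p} \), and \( J\asymp n^{(1-p)/2} \). The claim follows from \eqref{zigzag}.

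For (i), fix an integer \( a\geq4M/c \). For large \( J \) take \( D_j:=2^{(a+1)J-j} \) and \( n:=D_J+m_J \). On the \( j \)-th leg we have \( 2^{aJ}\leq k\leq5MJD_j \), so that
\[
|\alpha_k|\leq\frac{5MJ}{2k}\leq\frac{4M}a\,\frac{\log k}k\leq c\,\frac{\log k}k.
\]
Moreover, \( n\leq7MD_1 \) and \( m_2=5MD_1/2 \). Hence \( 2/m_2\leq6/n \), and \( \log n\leq(a+1)J \) for large \( J \). By \eqref{zigzag}, the interval \( [1-6/n,1) \) contains on average at least \( \log n/(6a+6)-1 \) zeros. On the other hand, \eqref{lower} with \( \delta=n^{-1}\log^2n \) gives \( (2/\pi-o(1))\log n \) zeros outside \( \{1-\delta<|x|<(1-\delta)^{-1}\} \). Adding the two counts proves (i).

\subsection{Proof of (iii)}

Put \( D:=\lceil n^p\rceil \) and \( L:=4D\lceil\log n\rceil \). Let \( \alpha_k:=\tanh(1/(2D)) \) for odd \( k\in[n-L,n) \), and \( \alpha_k:=0 \) for even \( k \). Then \( |\alpha_k|\leq k^{-p} \). We take each value of \( n \) to be at least the square of the preceding one, so that \( S_n\lesssim\log n \) along the sequence. Since the coefficients of even index vanish, \( \mu \) is invariant under \( z\mapsto-z \), and \( \E N_n(\R)=4\,\E N_n([0,1)) \).

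For \( i\leq L \) we have \( H_{n-i}/H_n\asymp e^{-i/(2D)} \). Therefore
\[
A(D)/H_n\asymp A(L)/H_n\asymp H_nB(D)\asymp D, \qquad H_nB(L)\asymp Dn^2.
\]
In particular, \( 1-x_D\asymp n^{-p} \) and \( 1-x_L\asymp n^{-1-p} \). By \eqref{trivial}, the interval \( [0,x_D] \) contributes at most \( \frac p{2\pi}\log n+O(1) \). By \eqref{cone} and \eqref{loss}, the interval \( [x_D,x_L] \) contributes \( O(\sqrt{\log n}) \). So does \( [x_L,1) \), by \eqref{inner} and \eqref{LS}. Hence
\[
\E N_n(\R)\leq(2p/\pi)\log n+O(\sqrt{\log n})
\]
along the chosen sequence. The matching lower bound holds for all \( n \) by Theorem~\ref{thm:coeff}.

\section{Proof of Theorem~\ref{thm:local} and Proposition~\ref{prop:doubling}}
\label{s:local}

Let \( \sigma(a,b):=|a-b|/|1-a\overline b| \) be the pseudo-hyperbolic metric on \( \D \). The plan is to show that, close to an arc on which \( \mu \) has constant density, \( b_n \) is close to an \emph{anti-analytic} function that does not depend on the arc. This forces \( h_n \) to be small.

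\subsection{Auxiliary Estimates}

Norms and inner products in this subsection are those of \( L^2(\mu) \). For \( z\notin\T \) put \( c_z(\zeta):=1/(1-\overline z\zeta) \) and
\[
u_k(z):=\int\frac{\varphi_k(\zeta)}{1-z\overline\zeta}\dd\mu(\zeta)=\langle\varphi_k,c_z\rangle, \qquad v_k(z):=\int\frac{z\overline\zeta\varphi_k^*(\zeta)}{1-z\overline\zeta}\dd\mu(\zeta).
\]
Since \( \int\varphi_{k+1}\dd\mu=0 \), the integrand of \( u_{k+1} \) may be multiplied by \( z\overline\zeta \) without changing the integral. It follows that \( (u_k,v_k) \) obeys the same recurrence \eqref{rec} as \( (\varphi_k,\varphi_k^*) \). Also,
\[
v_0=u_0-1, \qquad 2\,\re u_0(z)-1=(1-|z|^2)\|c_z\|^2.
\]
Every solution \( (U_k,V_k) \) of this recurrence satisfies
\begin{equation}
\label{form}
|V_k|^2-|U_k|^2=|V_0|^2-|U_0|^2+(1-|z|^2)\sum_{j<k}|U_j|^2,
\end{equation}
as one checks one step at a time. For \( |z|>1 \) this gives
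\[
|v_n|^2-|u_n|^2=(|z|^2-1)\Big(\|c_z\|^2-\sum_{j<n}|\langle\varphi_j,c_z\rangle|^2\Big)>0,
\]
because \( \mu \) has infinite support and \( c_z \) is not a polynomial. Consequently,
\[
f_n(z):=\overline{u_n(1/\overline z)/v_n(1/\overline z)}
\]
is an analytic map of \( \D \) into \( \D \), the singularity at \( 0 \) being removable.

\begin{lemma}
\label{lem:cont}
Let \( \xi\in\T \) and \( 0<\ell\leq1 \). Suppose that \( \dd\mu=w_0|\dd\zeta|/2\pi \) on the arc \( I:=\{\zeta\in\T:|\zeta-\xi|<\ell\} \), with a constant \( w_0>0 \). Suppose also that for some integer \( k\in[1/\ell,n] \) there is a polynomial \( q \) of degree at most \( k \) such that \( q(\xi)=1 \), \( |q|\leq1 \) on \( \T \), and \( |q|^2\leq w_0\ell \) on \( \T\setminus I \). Then, with an absolute constant \( C \),
\[
\sigma\big(b_n(r\xi),\overline{f_n(r\xi)}\big)\leq Ck(1-r)+\frac{Cr^n}{\sqrt{w_0(1-r)}}, \qquad 0<r<1.
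\]
\end{lemma}

\begin{proof}
Define
\[
(U_j,V_j):=\begin{cases}(u_j,v_j), & |z|>1, \\ (u_j-w_0\varphi_j,\ v_j-w_0\varphi_j^*), & |z|<1.\end{cases}
\]
By the Sokhotski--Plemelj formula, these functions extend analytically across \( I \). They solve the recurrence, and \( V_0=U_0-1 \). Write \( \mathcal J_j:=|V_j|^2-|U_j|^2 \) and \( \mathcal D:=\{|z-\xi|<1/(100k)\} \).

We first show that \( \mathcal J_n\geq w_0/2 \) on \( \mathcal D\cap\D \). Fix \( z \) in this set. By \eqref{form},
\[
\mathcal J_k=2w_0-(1-|z|^2)\Big(\|c_z\|^2-\sum_{j<k}|U_j|^2\Big).
\]
For any \( p=\sum_{j<k}p_j\varphi_j \) we have
\[
\sum_{j<k}|U_j|^2\geq\sum_{j<k}\big(2\,\re(p_jU_j)-|p_j|^2\big)=\|c_z\|^2-\|c_z-p\|^2-2w_0\,\re p(z).
\]
Take \( Q:=q/q(1/\overline z) \) and \( p:=c_z(1-Q) \). Then \( p\in\mathcal P_k \), because \( Q(1/\overline z)=1 \). We obtain
\begin{equation}
\label{positive}
\mathcal J_k\geq2w_0\,\re Q(z)-\int|Q(\zeta)|^2\frac{1-|z|^2}{|\zeta-z|^2}\dd\mu(\zeta).
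\end{equation}

Both \( z \) and \( 1/\overline z \) lie within \( 1/(50k) \) of \( \xi \), where Bernstein's inequality gives \( |q-1|\leq e^{1/50}/50 \). Hence \( \re Q(z)\geq0.9 \) and \( |Q|^2\leq1.1|q|^2 \). The integral in \eqref{positive} over \( I \) is thus at most \( 1.1w_0 \). Off \( I \) the Poisson kernel is at most \( 1/(10\ell) \), so the rest of the integral is at most \( 0.11w_0 \). Therefore \( \mathcal J_k\geq w_0/2 \), and \( \mathcal J_n\geq\mathcal J_k \) by \eqref{form}.

By continuity, \( \mathcal J_n\geq w_0/2 \) on \( \mathcal D\cap\T \), and we already know that \( \mathcal J_n>0 \) for \( |z|>1 \). So \( G:=U_n/V_n \) maps all of \( \mathcal D \) analytically into \( \D \). We may assume that \( k(1-r)\leq1/400 \), since otherwise the lemma is trivial. Then \( z=r\xi \) and \( 1/\overline z \) lie in the disk concentric with \( \mathcal D \) of half the radius. The Schwarz--Pick lemma gives
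\[
\sigma\big(G(z),\overline{f_n(z)}\big)=\sigma\big(G(z),G(1/\overline z)\big)\leq Ck(1-r).
\]
Finally, each step of \eqref{rec} has determinant \( z \), so \( \varphi_nV_n-\varphi_n^*U_n=-z^n \). Using \eqref{CD} and \( K_n(z,z)\geq1 \), we get
\[
\sigma(b_n(z),G(z))^2\leq\frac{|b_n-G|^2}{(1-|b_n|^2)(1-|G|^2)}=\frac{r^{2n}}{(1-r^2)K_n(z,z)\mathcal J_n}\leq\frac{2r^{2n}}{w_0(1-r)}.
\]
The triangle inequality finishes the proof.
\end{proof}

\begin{lemma}
\label{lem:harm}
Let \( x=1-\delta \) with \( 0<\delta\leq1/2 \), and let \( 1-\delta/2\leq r<1 \). Then, with an absolute constant \( C \),
\[
|h_n(x)|\leq C\int_{-\pi}^\pi\sigma\big(b_n(re^{\ic\theta}),\overline{f_n(re^{\ic\theta})}\big)\frac{\delta\,\dd\theta}{\delta^2+\theta^2}.
\]
\end{lemma}

\begin{proof}
The automorphism \( \Theta(a):=(a-b_n(x))/(1-b_n(x)a) \) of \( \D \) commutes with conjugation. Hence \( F:=\Theta\circ b_n-\overline{\Theta\circ f_n} \) is harmonic in \( \D \) and satisfies \( |F|\leq2\sigma(b_n,\overline{f_n}) \). Moreover, \( \partial_zF(x)=h_n(x)/(1-x^2) \). Differentiating the Poisson formula in \( |z|<r \) gives
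\[
|\partial_zF(x)|\leq\frac1{2\pi}\int_{-\pi}^\pi\frac{|F(re^{\ic\theta})|}{|re^{\ic\theta}-x|^2}\dd\theta.
\]
It remains to note that \( |re^{\ic\theta}-x|^2\gtrsim\delta^2+\theta^2 \).
\end{proof}

\begin{lemma}
\label{lem:compare}
If \( e^{-\gamma}\nu\leq\mu\leq e^\gamma\nu \), then \( e^{-\gamma}\rho_n(x;\nu)\leq\rho_n(x;\mu)\leq e^\gamma\rho_n(x;\nu) \).
\end{lemma}

\begin{proof}
The formula of \cite{EdKos95} reads
\[
\pi^2\rho_n^2=\frac{\sum(\varphi_k^\prime)^2-\big(\sum\varphi_k\varphi_k^\prime\big)^2/\sum\varphi_k^2}{\sum\varphi_k^2},
\]
with sums over \( k<n \). The denominator is the maximum of \( |p(x)|^2/\|p\|^2 \) over nonzero \( p\in\mathcal P_n \). The numerator is the maximum of \( |p^\prime(x)|^2/\|p\|^2 \) over those \( p \) that also vanish at \( x \). Each of them changes by a factor of at most \( e^\gamma \) when \( \mu \) is replaced by \( \nu \).
\end{proof}

\subsection{Upper Estimate}

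We may assume that \( \varsigma=1 \) and \( \theta_0\leq1 \). Let \( I_0:=\{e^{\ic\theta}:|\theta|\leq\theta_0/2\} \), and fix an integer \( d\geq s/2 \). If \( p\in\mathcal P_n \) has unit norm in \( L^2(\mu) \), then \( \widetilde p:=(1-z)^dp \) has bounded norm in \( L^2(I_0,|\dd\zeta|) \).

The Markov inequality on an arc, \( \max_{I_0}|\widetilde p^{\,\prime}|\lesssim n^2\max_{I_0}|\widetilde p| \), then gives \( \max_{I_0}|\widetilde p|\lesssim n \). The Green function of the complement of \( I_0 \) is \( O(|z-1|) \) near \( 1 \). Hence the Bernstein--Walsh inequality gives \( |\widetilde p(z)|\lesssim n \) for \( |z-1|=1/n \). Thus \( |p|\lesssim n^{d+1} \) on this circle, and therefore inside it. It follows that \( K_n(z,z)\lesssim n^{2d+2} \) for \( |z-1|\leq1/n \). Since \( K_n(1,1)\geq1 \), we get \( \Lambda_n^+\lesssim\log n \). By \eqref{trivial} and \eqref{inner},
\[
\E N_n([0,1))\leq\frac1{2\pi}\log n+O\big(\sqrt{\log n}\big).
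\]

\subsection{Lower Estimate}

Fix \( \epsilon\in(0,1/10) \) and let \( n \) be large. Partition the set
\[
E:=\big\{\theta:n^{-1+4\epsilon}\leq|\theta|\leq n^{-\epsilon/2}\big\}
\]
symmetrically into intervals whose lengths lie between \( n^{-1+3\epsilon}/2 \) and \( n^{-1+3\epsilon} \). Let \( \nu_n \) be the measure obtained from \( \mu \) by replacing \( w \) with its mean on each of these intervals. This is again a conjugate-symmetric probability measure, and the new constant densities are at least \( n^{-s} \).

On \( E \) we have \( n^{-1+3\epsilon}\leq|\theta|^{1+\epsilon} \). Hence \eqref{flat} with \( \kappa=\epsilon \) and Lemma~\ref{lem:compare} give
\begin{equation}
\label{replace}
\rho_n(x;\mu)=(1+o(1))\rho_n(x;\nu_n)
\end{equation}
uniformly in \( x \). From now on \( b_n \), \( f_n \), and \( h_n \) refer to \( \nu_n \).

Put
\[
\ell:=n^{-1+5\epsilon/2}, \qquad m:=\lceil n^{1-2\epsilon}\rceil, \qquad r:=1-n^{-1+\epsilon},
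\]
and fix an integer \( d>(s+1)/\epsilon \). Call \( \theta\in E \) \emph{good} if its distance to the endpoints of all partition intervals is at least \( 2\ell \). For good \( \theta \) and \( \xi=e^{\ic\theta} \), the density of \( \nu_n \) is constant on \( \{|\zeta-\xi|<\ell\} \). Off this arc, the polynomial
\[
q(\zeta):=\Big(\frac1m\sum_{j<m}(\overline\xi\zeta)^j\Big)^d
\]
satisfies \( |q|^2\leq(2/(m\ell))^{2d}\leq4^dn^{-\epsilon d}\leq n^{-s}\ell \). Lemma~\ref{lem:cont} thus applies with \( k=dm \) and gives
\[
\sigma\big(b_n(re^{\ic\theta}),\overline{f_n(re^{\ic\theta})}\big)\lesssim n^{-\epsilon}+n^{(s+1)/2}e^{-n^\epsilon}\lesssim n^{-\epsilon}.
\]

Now let \( n^{-1+5\epsilon}\leq\delta\leq n^{-\epsilon} \). With respect to \( \delta\,\dd\theta/(\delta^2+\theta^2) \), the complement of \( E \) has measure \( O(n^{-\epsilon/2}) \). The same is true of the points of \( E \) that are not good. Indeed, they occupy a proportion \( O(n^{-\epsilon/2}) \) of each partition interval, and on each such interval the kernel varies by a bounded factor. Lemma~\ref{lem:harm} yields \( |h_n(1-\delta)|\lesssim n^{-\epsilon/2} \). By \eqref{intensity} and \eqref{replace},
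\[
\E N_n([0,1))\geq\frac{1-6\epsilon-o(1)}{2\pi}\log n.
\]
Since \( \epsilon \) is arbitrary, Theorem~\ref{thm:local} is proved.

\subsection{Proof of Proposition~\ref{prop:doubling}}

Fix \( 1/(1+\kappa)<a<a^\prime<1 \). For a rapidly increasing sequence of integers \( N \), choose disjoint sets \( E_N=\{\theta_N^\prime\leq|\theta|\leq\theta_N\} \), where \( \theta_N^\prime\asymp N^{-a^\prime} \) and \( \theta_N\asymp N^{-a} \) are multiples of \( 2\pi/N \). Let \( \psi(\theta):=\sin(N|\theta|) \) on \( E_N \) and \( \psi:=0 \) elsewhere, and put \( w:=1+\varepsilon\psi \).

The weight \( w \) is even, has mean \( 1 \), and is locally Lipschitz away from \( 0 \), with \( |w^\prime(\theta)|\lesssim|\theta|^{-1/a} \). So \eqref{flat} holds for the given \( \kappa \). Since \( K_n(z,z) \) is comparable with the kernel of normalized arclength, \( \Lambda_n=O(1) \). By Proposition~\ref{prop:inner} and \eqref{length}, it suffices to show that
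\begin{equation}
\label{goal}
|h_n(1-\delta)|\geq\varepsilon/6 \quad \text{for} \quad n=N+1, \quad N^{-a^\prime}\log N\leq\delta\leq N^{-a}/\log N,
\end{equation}
when \( N \) is a large member of the sequence.

Let \( x=1-\delta \). Letting the second argument in \eqref{CD} tend to \( 1/x \) gives
\[
h_n(x)=x^{n-1}K_n(x,1/x)/K_n(x,x).
\]
Regard \( \mathcal P_n \) as a subspace of \( L^2(\dd\theta/2\pi) \), and let \( \mathsf T \) be the compression to \( \mathcal P_n \) of multiplication by \( \psi \). Then \( \|\mathsf T\|\leq1 \). Put \( g(\zeta):=\sqrt{1-x^2}\sum_{j<n}(x\zeta)^j \) and \( g^*(\zeta):=\zeta^Ng(1/\zeta) \). The inner product of \( L^2(\mu) \) on \( \mathcal P_n \) is given by the operator \( 1+\varepsilon\mathsf T \), and so
\[
h_n(x)=\frac{\langle(1+\varepsilon\mathsf T)^{-1}g,g^*\rangle}{\langle(1+\varepsilon\mathsf T)^{-1}g,g\rangle}.
\]
Here \( \|g\|=\|g^*\|\leq1 \) and \( \langle g,g^*\rangle=(1-x^2)nx^{n-1}=o(1) \). Furthermore,
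\[
\langle\mathsf Tg,g^*\rangle=\frac1{2\pi}\int_{-\pi}^\pi\psi(\theta)e^{-\ic N\theta}g(e^{\ic\theta})^2\dd\theta.
\]

Substitute \( \theta=\delta t \). The functions \( \delta g(e^{\ic\delta t})^2 \) tend to \( 2(1-\ic t)^{-2} \) and are \( O((1+t^2)^{-1}) \). The sets \( E_N/\delta \) exhaust \( \R\setminus\{0\} \), and on them
\[
\psi(\theta)e^{-\ic N\theta}=\sgn(t)\,\frac{1-e^{-2\ic N\delta t}}{2\ic}.
\]
Since \( N\delta\to\infty \), dominated convergence and the Riemann--Lebesgue lemma give, uniformly in \( \delta \),
\[
\langle\mathsf Tg,g^*\rangle\to\frac1{2\pi\ic}\int_\R\frac{\sgn t}{(1-\ic t)^2}\dd t=\frac1\pi.
\]
Expanding \( (1+\varepsilon\mathsf T)^{-1} \) in a Neumann series, we get
\[
|h_n(x)|\geq(1-\varepsilon)\Big(\frac\varepsilon\pi-\frac{\varepsilon^2}{1-\varepsilon}\Big)-o(1).
\]
As \( \varepsilon\leq1/10 \), this proves \eqref{goal}.

\section{Proof of Theorem~\ref{thm:criterion}}
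\label{s:criterion}

The second claim follows from the first and Proposition~\ref{prop:inner}. By \eqref{trivial}, the points \( 1 \) and \( -1 \) can be treated separately. We consider \( 1 \) and drop the superscript \( + \).

Put \( g_n(t):=|h_n(\exp(-2e^{-t}))| \). For \( x=\exp(-2e^{-t}) \) we have \( \dd\tau/\dd t=1/2+O(e^{-2t}) \), so \eqref{length} gives
\[
\E N_n([0,1-1/n])=\frac1{2\pi}\int_0^{\log n}\sqrt{1-g_n^2(t)}\,\dd t+O(1).
\]
Since \( g_n^2/2\leq1-\sqrt{1-g_n^2}\leq g_n\leq1 \), it remains to prove that
\begin{equation}
\label{equiv}
\int_0^{\log n}g_n\,\dd t=o(\log n) \quad \Longleftrightarrow \quad \int_0^{\log n}\omega_n\,\dd t=o(\log n).
\end{equation}
The functions \( \log A=t+R_n/2 \) and \( \log B=t-R_n/2 \) increase with \( t \). Hence \( R_n \) is \( 2 \)-Lipschitz, \( \omega_n \) is \( 4 \)-Lipschitz, and \( \omega_n\leq2 \).

We use the following facts about canonical systems. Let \( \mathfrak h:[0,\infty)\to[0,1] \) be measurable and \( \re\lambda>0 \). There is exactly one initial value \( Y(0)=:W_{\mathfrak h}(\lambda) \) for which the solution of
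\begin{equation}
\label{canonical}
Y^\prime=-\lambda\big(\mathfrak h-(1-\mathfrak h)Y^2\big)
\end{equation}
stays in \( \{\re Y\geq0\}\cup\{\infty\} \) for all times. The function \( \ic W_{\mathfrak h}(-\ic z) \) is the Weyl function of the trace-normed Hamiltonian \( \operatorname{diag}(1-\mathfrak h,\mathfrak h) \). By de Branges' theorem, \( W_{\mathfrak h} \) determines \( \mathfrak h \) almost everywhere. Moreover, weak\(^*\) convergence of \( \mathfrak h \) in \( L^\infty \) implies locally uniform convergence of \( W_{\mathfrak h} \) in the spherical metric. See \cite{dB68} and \cite[Chapter~5]{Rem18}. If \( \mathfrak h\in(0,1) \) is constant, then \( W_{\mathfrak h}\equiv\sqrt{\mathfrak h/(1-\mathfrak h)} \).

\begin{lemma}
\label{lem:rescale}
For each \( \epsilon>0 \) there are \( T,\gamma>0 \) such that, for all \( n \) and all \( t\in[T,\log n-T] \),
\[
\int_{t-T}^{t+T}g_n<\gamma\ \Longrightarrow\ \omega_n(t)<\epsilon, \qquad \int_{t-T}^{t+T}\omega_n<\gamma\ \Longrightarrow\ g_n(t)<\epsilon.
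\]
\end{lemma}

\begin{proof}
Otherwise one of the two implications fails along sequences \( n=n_j \) and \( t=t_j \), with \( T_j\to\infty \) and \( \gamma_j\to0 \). Put \( r:=e^t \), \( c:=e^{R_n(t)/2} \), and
\[
\widetilde A:=\frac A{rc}, \qquad \widetilde B:=\frac{cB}r, \qquad \widetilde W_j(\lambda):=\frac{W_n(\lambda/r)}c,
\]
with \( W_n \) as in Section~\ref{ss:riccati}. The curve \( (\widetilde A,\widetilde B) \) passes through \( (1,1) \). Parametrize it by \( y=\widetilde A+\widetilde B \), let \( \mathfrak h_j:=\dd\widetilde A/\dd y \), and set \( \mathfrak h_j:=1 \) beyond its endpoint. After this change of variables \eqref{riccati} becomes \eqref{canonical}, so \( \widetilde W_j=W_{\mathfrak h_j} \).

Passing to a subsequence, we may assume that \( \mathfrak h_j\to\mathfrak h \) weakly\(^*\). Then \( \widetilde A(y)\to\int_0^y\mathfrak h \) locally uniformly, and \( \int_0^2\mathfrak h=1 \). By \eqref{weyl}, \( W_{\mathfrak h}(1)\in[1/2,2] \). Hence \( W_{\mathfrak h} \) is analytic with positive real part, and \( \widetilde W_j\to W_{\mathfrak h} \) locally uniformly together with the derivatives. Since \( h_n(e^{-2\lambda})=-\frac12\sinh(2\lambda)W_n^\prime(\lambda)/W_n(\lambda) \) and \( r\to\infty \), we obtain
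\begin{equation}
\label{limit}
g_n(t+v)\to e^{-v}\big|W_{\mathfrak h}^\prime(e^{-v})/W_{\mathfrak h}(e^{-v})\big|
\end{equation}
locally uniformly in \( v\in\R \). Note also that \( R_n(t+v)-R_n(t) \) is the value of \( \log(\widetilde A/\widetilde B) \) at the point where \( \widetilde A\widetilde B=e^{2v} \).

Suppose that the integrals of \( g_n \) tend to zero. By \eqref{limit}, \( W_{\mathfrak h} \) is a positive constant. By uniqueness \( \mathfrak h \) is constant, and hence \( \mathfrak h\equiv1/2 \). Thus \( \widetilde A(y) \) and \( \widetilde B(y) \) both tend to \( y/2 \) locally uniformly. This gives \( \omega_n(t)\to0 \), a contradiction.

Suppose instead that the integrals of \( \omega_n \) tend to zero. By the Lipschitz bound, \( \omega_n(t+v)\to0 \) locally uniformly in \( v \). Hence \( R_n(t+v)-R_n(t)\to0 \) for every \( v \). At the point where \( \widetilde A\widetilde B=e^{2v} \), both factors therefore tend to \( e^v \). So \( \int_0^{2e^v}\mathfrak h=e^v \) for every \( v \), which means that \( \mathfrak h\equiv1/2 \) and \( W_{\mathfrak h}\equiv1 \). Now \eqref{limit} gives \( g_n(t)\to0 \), again a contradiction.
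\end{proof}

Assume the left-hand side of \eqref{equiv}, and fix \( \epsilon>0 \). By Fubini's theorem and Chebyshev's inequality, the set of \( t\in[T,\log n-T] \) with \( \int_{t-T}^{t+T}g_n\geq\gamma \) has measure at most \( 2T\gamma^{-1}\int_0^{\log n}g_n=o(\log n) \). At all other points of this interval \( \omega_n<\epsilon \), by Lemma~\ref{lem:rescale}. Since \( \omega_n\leq2 \), we get \( \int_0^{\log n}\omega_n\leq(\epsilon+o(1))\log n \), and the right-hand side of \eqref{equiv} follows. The converse is proved in the same way, with \( g_n \) and \( \omega_n \) interchanged. This completes the proof of Theorem~\ref{thm:criterion}.

\begin{thebibliography}{99}

\bibitem{AY1}
H.~Aljubran and M.~L.~Yattselev, An asymptotic expansion for the expected number of real zeros of real random polynomials spanned by OPUC, \emph{J. Math. Anal. Appl.} 469 (2019); arXiv:1809.04948.

\bibitem{AY2}
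H.~Aljubran and M.~L.~Yattselev, An asymptotic expansion for the expected number of real zeros of Kac--Geronimus polynomials, \emph{Rocky Mountain J. Math.} 51 (2021); arXiv:2012.15055.

\bibitem{dB68}
L.~de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.

\bibitem{BP00}
S.~V.~Breimesser and D.~B.~Pearson, Asymptotic value distribution for solutions of the Schr\"odinger equation, \emph{Math. Phys. Anal. Geom.} 3 (2000), 385--403.

\bibitem{EdKos95}
A.~Edelman and E.~Kostlan, How many zeros of a random polynomial are real?, \emph{Bull. Amer. Math. Soc.} 32 (1995), 1--37.

\bibitem{ELS}
B.~Eichinger, M.~Luki\'c, and B.~Simanek, An approach to universality using Weyl \( m \)-functions, arXiv:2108.01629.

\bibitem{IbMas71}
I.~A.~Ibragimov and N.~B.~Maslova, On the expected number of real zeros of random polynomials I, \emph{Theory Probab. Appl.} 16 (1971), 228--248.

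\bibitem{Kac43}
M.~Kac, On the average number of real roots of a random algebraic equation, \emph{Bull. Amer. Math. Soc.} 49 (1943), 314--320.

\bibitem{Kas75}
Y.~Kasahara, Spectral theory of generalized second order differential operators and its applications to Markov processes, \emph{Japan. J. Math.} 1 (1975), 67--84.

\bibitem{Lub09}
D.~S.~Lubinsky, A new approach to universality limits involving orthogonal polynomials, \emph{Ann. of Math.} 170 (2009), 915--939.

\bibitem{Rem11}
C.~Remling, The absolutely continuous spectrum of Jacobi matrices, \emph{Ann. of Math.} 174 (2011), 125--171.

\bibitem{Rem18}
C.~Remling, \emph{Spectral Theory of Canonical Systems}, De Gruyter, 2018.

\bibitem{RZ25}
C.~Remling and J.~Zeng, Reflectionless Dirac operators and canonical systems, \emph{J. Spectr. Theory} 15 (2025), 1305--1336.

\bibitem{Simon1}
B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}, Amer. Math. Soc. Colloq. Publ. 54, 2005.

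\bibitem{Wilk88}
J.~E.~Wilkins, Jr., An asymptotic expansion for the expected number of real zeros of a random polynomial, \emph{Proc. Amer. Math. Soc.} 103 (1988), 1249--1258.

\bibitem{YY}
M.~L.~Yattselev and A.~Yeager, Zeros of real random polynomials spanned by OPUC, \emph{Indiana Univ. Math. J.} 68 (2019); arXiv:1711.07852.

\end{thebibliography}

\end{document}
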